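\documentclass[reqno]{amsart}
\usepackage{palatino, mathpazo}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Green functions on rectangular tori]{Green functions with two singularities on rectangular tori: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(z)$ be the Green function of a rectangular torus and put $G_p(z):=\frac12(G(z+p)+G(z-p))$. Chen, Fu and Lin (Proc. Lond. Math. Soc. 2026) determined the critical points of $G_p$ whenever $\wp(p)$ is real: nontrivial ones exist exactly when $\wp(p)$ lies in one of four open intervals, and they then form a single pair of non-degenerate saddle points. Their proof rests on the conditional stability sets of a generalized Lam\'e equation.

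We give a short proof of the whole theorem, including the formulas for the eight endpoints. The maximum principle confines the nontrivial critical points to one circle, and Rolle's theorem counts them there, because the second derivative of $G_p$ along this circle is an elliptic function of order four.
\end{abstract}

\maketitle

\section{Introduction}

For $\operatorname{Im}\tau>0$, consider the lattice $\Lambda_\tau=\mathbb Z+\mathbb Z\tau$ and the flat torus $E_\tau:=\mathbb C/\Lambda_\tau$, whose area is $\operatorname{Im}\tau$. We write $z=x+iy$ and
$$\omega_0=0,\quad \omega_1=1,\quad \omega_2=\tau,\quad \omega_3=1+\tau,$$
and we denote by $E_\tau[2]$ the set of the four points $\frac{\omega_k}{2}\in E_\tau$. The Green function $G(z)=G(z;\tau)$ is uniquely determined by
\begin{equation}\label{green}
-\Delta G=\delta_0-\frac1{\operatorname{Im}\tau}\quad\text{on }E_\tau,\qquad \int_{E_\tau}G\,dxdy=0 .
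\end{equation}
This paper concerns the critical points of
$$G_p(z)=G_p(z;\tau):=\frac12\big(G(z+p)+G(z-p)\big).$$
Both $G$ and $G_p=G_{-p}$ are even, so every point of $E_\tau[2]$ is either a singularity or a critical point, and the remaining critical points come in pairs $\pm a$.

\medskip
\noindent{\bf Definition.} {\it The critical points of $G$ or $G_p$ that lie in $E_\tau[2]$ are called trivial, and all others are called nontrivial.}
\medskip

The following bounds are due to Lin and Wang for one singularity, and to Chen, Fu and Lin for two.

\begin{Theorem}\cite{LW,CFL}\label{thm-A}
On any torus, $G$ has at most one pair of nontrivial critical points, and $G_p$ has at most three pairs.
\end{Theorem}

Bergweiler and Eremenko \cite{BE} reproved the bound for $G$ by anti-holomorphic dynamics. Theorem \ref{thm-A}, which we shall not use, does not give the exact number for a prescribed $(\tau,p)$. In \cite{CFL2}, Chen, Fu and Lin found this number when $E_\tau$ is rectangular and $\wp(p)\in\mathbb R$, where $\wp$ is the Weierstrass function of $\Lambda_\tau$.

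Their proof occupies Sections 2--5 of \cite{CFL2}. Through the monodromy of a generalized Lam\'e equation, it identifies pairs of nontrivial critical points with intersection points of two conditional stability sets. The shapes of these sets are found by studying their endpoints, cusps, branch points and behavior at infinity. The proof ends with continuity and degree arguments based on \cite{CFL}, and the order of the thresholds is obtained by deformation from a numerical computation at $\tau=i$. Conditional stability sets are also used in the later works \cite{CFLS} on rhombus tori and \cite{CS} on a curvature equation with stronger singular sources. We know of no other proof in the literature.

\subsection{Main results}
Our purpose is to give a direct proof of the main theorem of \cite{CFL2}, which reads as follows.

\begin{theorem}\cite[Theorem 1.1]{CFL2}\label{main-1}
For every $\tau=ib$, $b>0$, one can find real numbers $d_1<d_2<\cdots<d_8$ with the two properties below.
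\begin{itemize}
\item[(1)] All critical points of $G_p$ are trivial when
$$\wp(p)\in(-\infty,d_1]\cup[d_2,d_3]\cup[d_4,d_5]\cup[d_6,d_7]\cup[d_8,+\infty).$$
\item[(2)] For all other real values of $\wp(p)$, the function $G_p$ has exactly one pair $\pm a_0$ of nontrivial critical points, and both are non-degenerate saddle points. Moreover, for some $r_0$ or $s_0$ in $(0,\frac12)$,
$$a_0=\begin{cases}
\frac12+s_0\tau&\text{if }\wp(p)\in(d_1,d_2),\\
r_0&\text{if }\wp(p)\in(d_3,d_4),\\
s_0\tau&\text{if }\wp(p)\in(d_5,d_6),\\
r_0+\frac\tau2&\text{if }\wp(p)\in(d_7,d_8).
\end{cases}$$
\end{itemize}
\end{theorem}

The same proof recovers the description of the $d_j$ given in \cite[Theorem 1.4]{CFL2}. As usual, let $e_k:=\wp(\frac{\omega_k}{2})$ for $k=1,2,3$, let $\wp'^2=4\wp^3-g_2\wp-g_3$, and let $\eta_1:=\zeta(z+1)-\zeta(z)$, where $\zeta'=-\wp$. Put
$$T_k(w):=e_k+\frac{3e_k^2-\frac{g_2}{4}}{w-e_k},\qquad k=1,2,3.$$

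\begin{theorem}\cite{CFL2}\label{main-2}
The numbers in Theorem \ref{main-1} are
\begin{equation}\label{values}
\begin{aligned}
d_3&=-\eta_1,& d_4&=T_1(d_3),& d_8&=T_2(d_3),& d_7&=T_3(d_3),\\
d_6&=\tfrac{2\pi}{b}-\eta_1,\quad& d_1&=T_1(d_6),\quad& d_5&=T_2(d_6),\quad& d_2&=T_3(d_6),
\end{aligned}
\end{equation}
and they satisfy
\begin{equation}\label{order}
\begin{aligned}
d_1&<\wp(\tfrac\tau4)<d_2<e_2<d_3<\wp(\tfrac14+\tfrac\tau2)<d_4<e_3\\
&<d_5<\wp(\tfrac12+\tfrac\tau4)<d_6<e_1<d_7<\wp(\tfrac14)<d_8 .
\end{aligned}
\end{equation}
For $p\notin E_\tau[2]$ with $\wp(p)\in\mathbb R$, some trivial critical point of $G_p$ is degenerate if and only if $\wp(p)\in\{d_1,\dots,d_8\}$.
\end{theorem}

The idea is the following. By symmetry it is enough to treat $p\in(0,\frac12)$. Both singularities then lie on the circle $y=0$, so both terms of $G_p$ decrease in $y$ for $0<y<\frac b2$. Since $G_p$ is strictly convex along $y=0$ between the singularities, nontrivial critical points can only lie on $y=\frac b2$. On that circle $\partial_x^2G_p$ agrees with an elliptic function of order four, so $\partial_xG_p$ has at most four zeros there, counted with multiplicity. Two of them are trivial. This one count yields the uniqueness, the non-degeneracy and the criterion for existence.

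\begin{remark}
Several ingredients come from earlier work. The use of the maximum principle for the single Green function of a rectangular torus (Lemma \ref{lem-sign}) goes back at least to Chen, Lin and Wang \cite{CLW}. Formula \eqref{hess} is the derivative of the formula for $\partial_zG$ in \cite{LW}. The elliptic function $\Phi$ in \eqref{Phi} appears in \cite{CFL2}, in the Hessian of $G_p$ and in the equation for the branch points of a stability set. The order of an elliptic function also controls the count in \cite{BE}, there by way of dynamics. A reduction to real $p$ by translation and modular transformation is used in \cite{CS}. The new point is the combination of the maximum principle with Rolle's theorem in Section \ref{sec-3}.
\end{remark}

Section \ref{sec-2} contains two lemmas on $G$. Section \ref{sec-3} settles the case $p\in(0,\frac12)$, and Section \ref{sec-4} deduces Theorems \ref{main-1} and \ref{main-2}. Beyond calculus, we rely only on the strong maximum principle, Hopf's boundary lemma \cite[Section 3.2]{GT}, and the textbook facts (W1)--(W3) below.

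\section{Preliminary: The Green function of a rectangular torus}\label{sec-2}

From now on $\tau=ib$ with $b>0$. Let $\Gamma$ be the rectangular path
$$0\to\tfrac\tau2\to\tfrac{1+\tau}2\to\tfrac12\to0 .$$
We use the following classical facts; see \cite[Chapter XX]{WW}.
\begin{itemize}
\item[(W1)] A nonconstant elliptic function has equally many zeros and poles in $E_\tau$, counted with multiplicity. In particular, $\wp(z)=\wp(w)$ if and only if $z=\pm w$ in $E_\tau$.
\item[(W2)] Along $\Gamma\setminus\{0\}$, the function $\wp$ is real and increases strictly from $-\infty$ to $+\infty$. In particular, $e_2<e_3<e_1$.
\item[(W3)] $\wp(z+\frac{\omega_k}2)=T_k(\wp(z))$ for $k=1,2,3$.
\end{itemize}

By \eqref{green}, $\Delta G=\frac1b$ away from $0$, and $G+\frac1{2\pi}\log|z|$ is smooth near $0$. Thus $G_x$ is harmonic away from $0$, and $4\pi\partial_zG_x$ is an elliptic function whose only pole is $0$, with principal part $z^{-2}$. It therefore differs from $\wp$ by a constant. On the segment from $\frac\tau2$ to $1+\frac\tau2$ it has mean zero, being the $x$-derivative of a periodic function, while $\wp$ has mean $-\eta_1$. Hence
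\begin{equation}\label{hess}
2\pi(G_{xx}-iG_{xy})=\wp+\eta_1 .
\end{equation}
Uniqueness in \eqref{green} gives $G(\bar z)=G(z)$. So $G$ is even and $b$-periodic in $y$, and
\begin{equation}\label{lines}
G_y=G_{xy}=0\quad\text{on }(L_0\setminus\{0\})\cup L_1,
\end{equation}
where $L_0:=\{y=0\}$ and $L_1:=\{y=\frac b2\}$ are viewed as circles in $E_\tau$.

\begin{lemma}\label{lem-sign}
We have $G_y<0$ for $0<y<\frac b2$ and $G_y>0$ for $-\frac b2<y<0$. Furthermore, $G_{yy}>0$ on $L_1$ and $G_{xx}>0$ on $L_0\setminus\{0\}$.
\end{lemma}

\begin{proof}
The function $G_y$ is harmonic in the cylinder $S:=\{0<y<\frac b2\}\subset E_\tau$ and vanishes on $\partial S\setminus\{0\}$. Since $G+\frac1{2\pi}\log|z|$ is smooth and even near $0$,
$$G_y=-\frac{y}{2\pi|z|^2}+O(|z|)\quad\text{as }z\to0 .$$
Thus $G_y$ is nonconstant and $\limsup_{S\ni z\to0}G_y\le0$. The strong maximum principle gives $G_y<0$ in $S$, and the sign for $-\frac b2<y<0$ follows by reflection. By Hopf's lemma, the outer normal derivative of $G_y$ is positive on $\partial S\setminus\{0\}$. This means that $G_{yy}>0$ on $L_1$, and that $G_{yy}<0$ on $L_0\setminus\{0\}$, where consequently $G_{xx}=\frac1b-G_{yy}>0$.
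\end{proof}

For $x\in\mathbb R$ we define, using \eqref{hess} and \eqref{lines},
\begin{equation}\label{P}
P(x):=2\pi G_{xx}\Big(x+\frac\tau2\Big)=\wp\Big(x+\frac\tau2\Big)+\eta_1 .
\end{equation}
This function is real, even and $1$-periodic, and its mean is zero.

\begin{lemma}\label{lem-c}
There is $c=c(b)\in(0,\frac14)$ such that $P(x)$ has the same sign as $x-c$ for all $x\in[0,\frac12]$.
\end{lemma}

\begin{proof}
By (W2), $P$ increases strictly on $[0,\frac12]$. Its mean on this interval is zero, so it has exactly one zero $c\in(0,\frac12)$. It remains to show that $P(\frac14)>0$.

The even function $v(x):=e_1-\wp(x+\frac\tau2)$ is positive by (W2). By (W3) with $k=1$, the product $v(x)v(x+\frac12)$ is constant, and taking $x=-\frac14$ shows that it equals $v(\frac14)^2$. The inequality of arithmetic and geometric means gives $v(x)+v(x+\frac12)\ge2v(\frac14)$, that is,
$$P(x)+P(x+\tfrac12)\le 2P(\tfrac14).$$
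This is strict at $x=0$, because $v(0)\ne v(\frac12)$. Integrating over $[0,1]$, we get $0<P(\frac14)$.
\end{proof}

\section{Rectangular torus: Singularities on the real axis}\label{sec-3}

In this section we determine the critical points of $G_p$ for real $p$.

\begin{theorem}\label{thm-real}
Let $p\in(0,\frac12)$. Then $G_p$ has nontrivial critical points if and only if
$$c<p<\tfrac12-c .$$
In that case they form a single pair $\pm(r_0+\frac\tau2)$ with $r_0\in(0,\frac12)$, and they are non-degenerate saddle points.
\end{theorem}

\begin{proof}
{\bf Step 1.} We reduce the problem to the circle $L_1$.

The points $z+p$ and $z-p$ have the same imaginary part as $z$. So by Lemma \ref{lem-sign} and \eqref{lines}, $\partial_yG_p$ vanishes exactly on $(L_0\setminus\{\pm p\})\cup L_1$. On $L_0$, Lemma \ref{lem-sign} shows that $\partial_xG_p$ increases strictly on each of the arcs $(-p,p)$ and $(p,1-p)$, so its only zeros there are the trivial critical points $0$ and $\frac12$. Hence the nontrivial critical points are precisely the points $x+\frac\tau2$, where $x\ne0,\frac12$ is a zero of
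$$h(x):=4\pi\,\partial_xG_p\Big(x+\frac\tau2\Big),\qquad x\in\mathbb R/\mathbb Z .$$

{\bf Step 2.} We count the zeros of $h$.

By \eqref{P},
\begin{equation}\label{Phi}
\begin{gathered}
h'(x)=P(x+p)+P(x-p)=\Phi\Big(x+\frac\tau2\Big),\\
\text{where}\quad\Phi(z):=\wp(z+p)+\wp(z-p)+2\eta_1 .
\end{gathered}
\end{equation}
The elliptic function $\Phi$ has exactly two poles, both double. By (W1), $h'$ has at most four zeros in $\mathbb R/\mathbb Z$, counted with multiplicity. The same is then true of $h$. Indeed, suppose that $h$ has $n\geq 1$ distinct zeros, of multiplicities $m_1,\dots,m_n$. Then $h'$ vanishes to order $m_j-1$ at these points and, by Rolle's theorem, at least once in each of the $n$ complementary arcs of the circle. Thus $\sum m_j\le4$.

Since $h$ is odd and $1$-periodic, it vanishes at $0$ and $\frac12$, and its other zeros come in pairs. So either $h$ has no other zeros, or its zeros are $0,\frac12,\pm r_0$ for a unique $r_0\in(0,\frac12)$, and all four are simple.

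{\bf Step 3.} We decide when $r_0$ exists.

If $r_0$ exists, the signs of $h'$ alternate at the consecutive simple zeros $0,r_0,\frac12$, so $h'(0)h'(\frac12)>0$. Conversely, if $h'(0)h'(\frac12)>0$, then $h$ has opposite signs just to the right of $0$ and just to the left of $\frac12$, so $r_0$ exists. By \eqref{Phi} and Lemma \ref{lem-c},
$$h'(0)=2P(p)\quad\text{and}\quad h'(\tfrac12)=2P(\tfrac12-p)$$
have the signs of $p-c$ and $\frac12-p-c$ respectively. The sum of the last two numbers is $\frac12-2c>0$, so their product is positive if and only if both are positive. Therefore $r_0$ exists if and only if $c<p<\frac12-c$.

In that case $h'(0)>0$, and hence $h'(r_0)<0$. Together with Lemma \ref{lem-sign}, this gives
$$\partial_x^2G_p<0<\partial_y^2G_p\quad\text{at }\pm\Big(r_0+\frac\tau2\Big),$$
so $\det D^2G_p<0$ at these points.
\end{proof}

\section{Rectangular torus: Proofs of Theorems \ref{main-1} and \ref{main-2}}\label{sec-4}

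Two symmetries carry Theorem \ref{thm-real} to the other three sides of $\Gamma$. First, periodicity gives
\begin{equation}\label{shift}
G_{p+\frac{\omega_k}2}(z)=G_p\Big(z+\frac{\omega_k}2\Big).
\end{equation}
Secondly, put $\tau':=-1/\tau=i/b$. The similarity $w\mapsto\tau w$ maps $\Lambda_{\tau'}$ onto $\Lambda_\tau$, so uniqueness in \eqref{green} gives
\begin{equation}\label{rotate}
G(\tau w;\tau)=G(w;\tau'),\quad\text{and hence}\quad G_{t\tau}(\tau w;\tau)=G_t(w;\tau').
\end{equation}
Both changes of variable preserve trivial critical points, nontrivial critical points and the sign of the Hessian determinant. We write $c=c(b)$ and $c':=c(1/b)$. Both numbers lie in $(0,\frac14)$ by Lemma \ref{lem-c}.

\begin{proof}[Proof of Theorem \ref{main-1}]
Let $\wp(p)\in\mathbb R$. By (W1), (W2) and $G_p=G_{-p}$, we may take $p\in\Gamma\setminus\{0\}$.

{\bf Case 1.} $p$ is a vertex of $\Gamma$.

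Then $G_p(z)=G(z-p)$ with $p\in E_\tau[2]$. A critical point of $G$ has $y\in\frac b2\mathbb Z$ by Lemma \ref{lem-sign}, and it has $x\in\frac12\mathbb Z$ by \eqref{rotate} and the same lemma on $E_{\tau'}$. So all critical points of $G_p$ are trivial.

{\bf Case 2.} $p$ is one of $t\tau$, $t+\frac\tau2$, $\frac12+t\tau$, $t$, where $t\in(0,\frac12)$.

Then the nontrivial critical points are given by the following table. Whenever they exist, they form a single pair $\pm a_0$ of non-degenerate saddle points.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
p&\text{they exist if and only if}&a_0\\ \hline
t\tau& c'<t<\frac12-c'&\frac12+s_0\tau\\
t+\frac\tau2& c<t<\frac12-c& r_0\\
\frac12+t\tau& c'<t<\frac12-c'& s_0\tau\\
t& c<t<\frac12-c& r_0+\frac\tau2
\end{array}
$$
Indeed, the last row is Theorem \ref{thm-real}. The first row follows from Theorem \ref{thm-real} on $E_{\tau'}$ and \eqref{rotate}, since $\tau(s_0+\frac{\tau'}2)=\frac12+s_0\tau$ in $E_\tau$. By \eqref{shift}, the second row follows from the last, and the third from the first.

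Thus nontrivial critical points exist exactly when $p$ lies in one of four open segments, one on each side of $\Gamma$. Since $0<c,c'<\frac14$, each segment contains the midpoint of its side, and its closure contains no vertex. In the order in which $\Gamma$ passes through them, the endpoints are
\begin{align*}
p_1&=c'\tau,& p_2&=(\tfrac12-c')\tau,& p_3&=c+\tfrac\tau2,& p_4&=\tfrac12-c+\tfrac\tau2,\\
p_5&=\tfrac12+(\tfrac12-c')\tau,& p_6&=\tfrac12+c'\tau,& p_7&=\tfrac12-c,& p_8&=c .
\end{align*}
By (W2), the theorem holds with $d_j:=\wp(p_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
The inequalities \eqref{order} follow from (W2) and the positions of the $p_j$ just described. Next, $P(c)=0$ says that $d_3=-\eta_1$. The corresponding fact on $E_{\tau'}$ is $G_{xx}(c'+\frac{\tau'}2;\tau')=0$, which by \eqref{rotate} means $G_{yy}(p_6;\tau)=0$. So $G_{xx}(p_6)=\frac1b$, and the real part of \eqref{hess} gives $d_6=\frac{2\pi}b-\eta_1$. For $k=1,2,3$ respectively, we have in $E_\tau$
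\begin{equation}\label{orbits}
p_3+\frac{\omega_k}2=-p_4,\ p_8,\ -p_7,\qquad p_6+\frac{\omega_k}2=p_1,\ -p_5,\ -p_2 .
\end{equation}
Now (W3) gives the other six formulas in \eqref{values}.

Finally, let $p\notin E_\tau[2]$ with $\wp(p)\in\mathbb R$, and let $k\in\{0,1,2,3\}$. Then $w_k:=\wp(p+\frac{\omega_k}2)$ is real by (W3). The evenness of $G$, \eqref{hess} and $\Delta G=\frac1b$ yield
$$2\pi D^2G_p\Big(\frac{\omega_k}2\Big)=2\pi D^2G\Big(p+\frac{\omega_k}2\Big)=\begin{pmatrix}w_k-d_3&0\\0&d_6-w_k\end{pmatrix}.$$
By (W1) and \eqref{orbits}, this matrix is singular for some $k$ if and only if $p=\pm p_j$ in $E_\tau$ for some $j$, that is, $\wp(p)\in\{d_1,\dots,d_8\}$.
\end{proof}

\end{document}
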